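\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\F{\mathbb{F}}
\newcommand\K{\mathbb{K}}
\newcommand\OO{\mathcal{O}}
\newcommand\LL{\mathcal{L}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{A normal form for limits of read-once Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A read-once Pfaffian is the Pfaffian of a symbolic skew-symmetric matrix in which each variable has a coefficient of rank at most two. We determine all limits of such polynomials, over any field. After introducing formulas whose gates are vector-valued Pfaffians, we prove that every limit has a normal form in this language. It follows that the limits are exactly the read-once specialisations of Pfaffians restricted to the perfect matchings that are tight on a laminar family of odd sets. As an application of this description, we single out an explicit limit, and prove that it is not a read-once Pfaffian of any size. Thus the class is not closed under approximation, unlike its bipartite counterpart, the symbolic determinants with coefficients of rank one. Finally, we show that the number of gates in the normal form is optimal up to a logarithmic factor.
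\end{abstract}

\maketitle

\section*{Introduction}

A class of polynomials is \emph{closed under approximation} if it contains the limits of its members. Whether this holds for the polynomials with small determinantal representations is a central open problem of algebraic complexity, and there are few restricted models whose limits are understood; see~\cite{DL} for a survey. One of them consists of the determinants $\det(A_0+\sum_i x_iA_i)$ in which $A_1,\ldots,A_n$ have rank one. Chatterjee, Ghosh, Gurjar and Raj proved that this class is closed~\cite{CGGR}. Their result is akin to the theorem of Lin and Sturmfels that the principal minor map has closed image~\cite{LS}, on which see also~\cite{AV}.

Coefficients of rank one encode bipartite matching and linear matroid intersection. Their non-bipartite counterparts, general matching and linear matroid parity, are encoded by the Pfaffians $\Pf(A_0+\sum_i x_iA_i)$ in which $A_1,\ldots,A_n$ are skew-symmetric of rank two~\cite{Lov}. The rank-one theorem leaves open whether these \emph{read-once Pfaffians} are closed under approximation and, if they are not, what their limits are.

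The difficulty is a familiar one. In the bipartite case, a degeneration can be controlled by splitting weights between two valuated matroids~\cite{Mur}. In the non-bipartite case, duality also involves laminar families of odd sets, both for matchings~\cite{Edm} and for matroid parity~\cite{IK}. Moreover, those duality theorems concern weights placed on the variables, whereas in a general approximation all the matrices move, and their entries may cancel to any order.

In this paper, we answer both questions. Read-once Pfaffians are \emph{not} closed under approximation, and odd sets account for the whole failure. A polynomial is a limit if and only if it can be obtained from a Pfaffian, with each variable in a single entry above the diagonal, by retaining the perfect matchings that leave each member of a laminar family of odd sets exactly once.

In Section~\ref{sec:model}, we define read-once Pfaffians, their limits, and their laminar variants. In Section~\ref{sec:components}, we introduce Pfaffian formulas, and show that whatever they compute is a limit. In Section~\ref{sec:relations}, we prove a quadratic relation satisfied by a gate, and show how gates can be recovered from relations of this kind. Then, in Section~\ref{sec:normal}, we prove the main theorem, by building a formula in normal form for an arbitrary limit.

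In Section~\ref{sec:cut}, we show that a single odd set already leads outside the original class. We deduce that the Pfaffian analogue of the Lin--Sturmfels theorem is false, and that some limits need almost linearly many gates.

\section{The model}\label{sec:model}

Throughout, $\F$ is an arbitrary field, and \emph{alternating} means skew-symmetric with zero diagonal. We write $\K=\F((t))$ and $\OO=\F[[t]]$. For a polynomial over $\K$, or a vector of polynomials, $\val$ is the least order in $t$ of a coefficient. A bar denotes reduction modulo $t$.

\begin{defi}
A \emph{read-once Pfaffian} over a field is a polynomial
\[ \Pf(A_0+x_1A_1+\cdots+x_nA_n), \]
where the $A_i$ are alternating matrices of any even size over that field, and $A_1,\ldots,A_n$ have rank at most two. A polynomial $f\in\F[x_1,\ldots,x_n]$ is a \emph{limit} if $f=\bar g$ for a read-once Pfaffian $g$ over $\K$ that belongs to $\OO[x_1,\ldots,x_n]$.
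\end{defi}

The matrices representing $g$ may have poles in $t$. This is the usual algebraic notion of approximation; see~\cite{DL} for its relation to Zariski and Euclidean closure. Both read-once Pfaffians and limits are preserved by scalar multiplication, by substituting constants for variables, and by products in disjoint sets of variables.

Let $E_i$ be the alternating matrix whose only nonzero entry above the diagonal is a $1$ in position $(2i-1,2i)$.

\begin{lem}\label{lem:monic}
A read-once Pfaffian $f$ is multi-affine. If the coefficient of $x_1\cdots x_n$ in $f$ is $1$, then $f=\Pf(M+\sum_ix_iE_i)$ for a constant alternating matrix $M$ of size $2n$.
\end{lem}
\begin{proof}
Write $A_i=a_ib_i^T-b_ia_i^T$. Let $V$ have columns $a_1,b_1,\ldots,a_n,b_n$, and let $D=\sum_ix_iE_i$. In the matrix
\[ \begin{pmatrix} A_0&V&0\\ -V^T&0&I\\ 0&-I&D\end{pmatrix}, \]
the submatrix on the last two block rows and columns has Pfaffian $\pm1$ and Schur complement $A_0+VDV^T$. Hence the whole matrix has Pfaffian $\pm f$, which is therefore multi-affine. The coefficient of $x_1\cdots x_n$ is, up to sign, the Pfaffian of the submatrix on the first two block rows and columns. If it is nonzero, the Schur complement of that submatrix has the form $M+D$. Then $f$ is a scalar multiple of $\Pf(M+D)$, and the top coefficient determines the scalar.
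\end{proof}

A family of sets is \emph{laminar} if any two members are nested or disjoint.

\begin{defi}
Let $A$ be an alternating matrix of even size, and $\LL$ a laminar family of sets of indices, each of odd cardinality. A perfect matching of the indices is \emph{tight} if exactly one of its pairs leaves each member of $\LL$. We write $\Pf^\LL(A)$ for the sum of the terms of $\Pf(A)$ that correspond to tight matchings.

We call $\Pf^\LL(A)$ a \emph{laminar Pfaffian} if each entry of $A$ is a constant or $\pm x_i$, and each variable occurs at most once above the diagonal.
\end{defi}

\begin{lem}\label{lem:laminar}
Every laminar Pfaffian is a limit.
\end{lem}
\begin{proof}
Obtain $A(t)$ by multiplying each entry $A_{ab}$ by $t^d$, where $d$ counts the members of $\LL$ containing exactly one of $a,b$. A perfect matching leaves every odd set at least once, so
\begin{equation}\label{eq:degenerate}
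t^{-|\LL|}\Pf A(t)=\Pf^\LL(A)+O(t).
\end{equation}
The left-hand side is a read-once Pfaffian over $\K$.
\end{proof}

\section{Components}\label{sec:components}

Let $\omega$ be an alternating form on a finite-dimensional vector space $W$; we extend scalars without comment. For a list of vectors of even length, $\Pf_\omega(v_1,\ldots,v_m)$ is the Pfaffian of the Gram matrix $(\omega(v_a,v_b))$, and $\Pf^\LL_\omega$ is defined likewise. Both are multilinear. For a list of odd length, put
\[ \kappa_\omega(v_1,\ldots,v_m)=\sum_{a=1}^m(-1)^{a-1}\Pf_\omega(v_1,\ldots,\widehat{v_a},\ldots,v_m)\,v_a . \]
Expansion along the first row gives
\begin{equation}\label{eq:expand}
\omega\bigl(u,\kappa_\omega(v_1,\ldots,v_m)\bigr)=\Pf_\omega(u,v_1,\ldots,v_m).
\end{equation}
In particular, $\kappa_\omega(v_1,\ldots,v_m)$ is orthogonal to every $v_a$. The signed Pfaffians in its definition span the kernel of the Gram matrix when that kernel is a line, and all vanish otherwise.

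Our formulas have two kinds of components.
\begin{enumerate}
\item The \emph{leaf} with variable $x_i$, which outputs the vector $(1,x_i)$.
\item A \emph{gate} with $k\geq1$ inputs, which is a multilinear map
\[ (z_1,\ldots,z_k)\longmapsto P\,\kappa_\omega(c_1,\ldots,c_h,P_1z_1,\ldots,P_kz_k). \]
Here $h+k$ is odd, the \emph{constants} $c_s$ are vectors of $W$, the $P_j$ are linear maps into $W$, and $P$ is a linear map out of $W$. All these data are over the ground field.
\end{enumerate}

\begin{defi}
A \emph{Pfaffian formula} is a rooted tree of gates and leaves, in which distinct leaves have distinct variables. Its output is a vector of multi-affine polynomials. If there is just one entry, the formula \emph{computes} that polynomial.
\end{defi}

\begin{rem}
In the language of fermionic circuits, a leaf is a qubit carried by one particle in two modes. The pairs of rows in Lemma~\ref{lem:monic} correspond instead to the even dual-rail encoding, in which two modes are both empty or both occupied~\cite[Section~6]{FHN}. The next proposition passes from the second encoding to the first.
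\end{rem}

\begin{prop}\label{prop:single}
Let $f$ be a read-once Pfaffian in $n\geq2$ variables. There are a space $W$ with basis $c_1,\ldots,c_h,p_1,q_1,\ldots,p_n,q_n$, where $h\geq1$, an alternating form $\omega$ and a linear functional $\alpha$ on $W$ such that
\[ f=\alpha\bigl(\kappa_\omega(c_1,\ldots,c_h,u_1,\ldots,u_n)\bigr),\qquad u_i=p_i+x_iq_i. \]
\end{prop}
\begin{proof}
Write $A_i=a_ib_i^T-b_ia_i^T$. Take basis vectors $e_s$ with Gram matrix $A_0$, and further basis vectors $d_i,p_i,q_i$ with
\[ \omega(d_i,p_i)=1,\qquad \omega(q_i,e_s)=(a_i)_s,\qquad \omega(d_i,e_s)=(b_i)_s . \]
All other pairings are zero. In the Gram matrix of the vectors $e_s,u_i,d_i$, the Schur complement of the blocks $(u_i,d_i)$ is $A_0+\sum_ix_iA_i$. So this Gram matrix has Pfaffian $\pm f$. Now apply (\ref{eq:expand}) with $u=d_1$. The constants are the $e_s$ and $d_2,\ldots,d_n$, and $\alpha=\pm\omega(d_1,\cdot)$.
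\end{proof}

Composing gates creates odd sets, in the same way as splicing graphs creates odd cuts in matching theory.

\begin{prop}[Soundness]\label{prop:sound}
A polynomial computed by a formula with $\ell$ gates, $n$ leaves and $h$ constants in total is a laminar Pfaffian with a matrix of size $1+h+3n$ and at most $\ell-1$ odd sets. In particular it is a limit, and it is a read-once Pfaffian if $\ell=1$.
\end{prop}
\begin{proof}
By (\ref{eq:expand}), after adjoining one vector to represent the output functional, the root gate is the Pfaffian of a list of even length. We absorb the other gates from the root downwards.

Suppose that the polynomial has been written as $\Pf^\LL_\omega(v_1,\ldots,v_N)$, and that one of the vectors comes from a gate. Up to a sign, which can be absorbed by a constant vector, we may assume that it is $v_1=\varphi\,\kappa_{\omega_1}(w_1,\ldots,w_m)$, where $\varphi\colon W_1\to W$ is linear. Define $\omega'$ on $W_1\oplus W$ to be $\omega_1$ on $W_1$ and $\omega$ on $W$, and put $\omega'(a,b)=\omega(\varphi a,b)$ for $a\in W_1$, $b\in W$. Obtain $\LL'$ by replacing the first position with the $m$ positions of the $w_a$ in every member of $\LL$, and adding the set of these $m$ positions. Then
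\[ \Pf^{\LL'}_{\omega'}(w_1,\ldots,w_m,v_2,\ldots,v_N)=\Pf^\LL_\omega(v_1,\ldots,v_N). \]
Indeed, a tight matching on the left consists of a choice of one $w_a$, a perfect matching of the other $w$'s, and an $\LL$-tight matching with $w_a$ in the first position. Moving $w_a$ to the front contributes the sign $(-1)^{a-1}$ in the definition of $\kappa$.

In the end, every vector in the list is constant or of the form $p+x_iq$. Replace each of the latter with three consecutive rows $p,q,o$, also in the odd sets. The new row $o$ has just two nonzero pairings, $\omega(q,o)=1$ and $\omega(p,o)=-x_i$. Expansion along $o$ shows that the polynomial is unchanged, and now $x_i$ occurs only once above the diagonal.
\end{proof}

\section{Quadratic relations and derived gates}\label{sec:relations}

Equip $\F^d\oplus\F^d$ with the quadratic form $Q(a,b)=a\cdot b$ and its polar form $\langle(a,b),(a',b')\rangle=a\cdot b'+a'\cdot b$. A subspace is \emph{isotropic} if $Q$ vanishes on it, and \emph{Lagrangian} if it also has dimension $d$. We use three standard facts, valid in every characteristic~\cite[Chapters I and III]{Che}.
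\begin{enumerate}
\item[(L1)] Every Lagrangian has the form
\[ \{(a,b): a\in E,\ b\cdot e=\omega(a,e)\text{ for all }e\in E\} \]
for a subspace $E\subseteq\F^d$ and an alternating form $\omega$ on $\F^d$.
\item[(L2)] Every Lagrangian is mapped to $\F^d\oplus0$ by some isometry of $Q$.
\item[(L3)] An isotropic subspace of dimension less than $d$ is contained in two Lagrangians $T_1,T_2$ such that $\dim(T_1\cap L)$ and $\dim(T_2\cap L)$ have opposite parity, for every Lagrangian $L$ over any extension field.
\end{enumerate}

For a vector $w$ of polynomials, let $\spn(w)$ be the span of its coefficient vectors. This is the smallest subspace over $\F$ whose extension to $\F(x)$ contains $w$, so it depends only on the line through $w$. Comparing coefficients, we see that $\spn(w)$ is isotropic if and only if
\begin{equation}\label{eq:isotropic}
Q(w(x))=0\qquad\text{and}\qquad\langle w(x),w(x')\rangle=0,
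\end{equation}
where $x'$ is a second copy of the variables.

In the setting of Proposition~\ref{prop:single}, let $\kappa=\kappa_\omega(c_1,\ldots,c_h,u_1,\ldots,u_n)$, and let $\gamma_i$ be the coefficient of $u_i$ in $\kappa$. Define
\begin{equation}\label{eq:ab}
a_i=\gamma_i\,(1,x_i),\qquad b_i=\bigl(\omega(\kappa,p_i),\omega(\kappa,q_i)\bigr),
\end{equation}
whose entries are linear combinations of the coordinates of $\kappa$. For $S\subseteq[n]=\{1,\ldots,n\}$, put
\[ \beta_S(x,x')=\sum_{i\in S}\bigl(a_i(x)\cdot b_i(x')+a_i(x')\cdot b_i(x)\bigr). \]
The first assertion below is a form of the classical Wick relations among Pfaffians.

\begin{lem}\label{lem:wick}
We have $a_i\cdot b_i=0$ for all $i$, and $\beta_{[n]}=0$. Moreover, there is a nonzero polynomial in the entries of $\omega$ whose nonvanishing implies that
\begin{enumerate}
\item[(a)] every $\gamma_i$ is nonzero;
\item[(b)] $\beta_S\neq0$ for every nonempty proper subset $S$ of $[n]$;
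\item[(c)] the coordinates of $\kappa$ span a space of polynomials of dimension at most $2n$.
\end{enumerate}
\end{lem}
\begin{proof}
The vector $\kappa$ is orthogonal to all $c_s$ and $u_i$. Thus $a_i\cdot b_i=\gamma_i\,\omega(\kappa,u_i)=0$, and
\[ \omega(\kappa(x),\kappa(x'))=\sum_i b_i(x)\cdot a_i(x'). \]
Antisymmetry of $\omega$ gives $\beta_{[n]}=0$.

For (c), it suffices that the functionals $\omega(c_s,\cdot)$ be independent, since their common kernel then has dimension $2n$ and contains $\kappa$. This, and each of the conditions in (a) and (b), is an open condition on $\omega$. So we only need an example for each. For (c), take a form whose radical is zero or spanned by $q_1$.

For (a) and (b), let $i\in S$ and $j\notin S$. Put $\omega(c_1,p_i)=\omega(c_1,p_j)=\omega(q_i,q_j)=1$. Split the $h+n-3$ remaining vectors among the $c_s$ and $p_l$ into pairs, each with pairing $1$, and set all other pairings to zero. Then $\kappa=\pm(x_ix_jc_1-u_i+u_j)$. Hence $\gamma_i\neq0$ and $\beta_S=-(x_i-x_i')(x_j-x_j')\neq0$.
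\end{proof}

We now go in the opposite direction, from a quadratic relation to a gate. Let $(X_j)_{j\in I}$ be a nonempty family of disjoint sets of variables, and let $z_j\in\F[X_j]^{d_j}$ be nonzero vectors, each with linearly independent entries. Put $H_j=\F^{d_j}\oplus\F^{d_j}$. Over $\F(x)$, this space contains the Lagrangian
\[ L_j=\{(\lambda z_j,b):\lambda\in\F(x),\ b\cdot z_j=0\}. \]
For $J\subseteq I$, a subscript $J$ denotes the corresponding direct sum, projection or union. The next lemma plays the part of Gallai's lemma, that a connected graph is factor-critical when each vertex is missed by some maximum matching~\cite{LP}.

\begin{lem}[Blossom]\label{lem:blossom}
Let $w=(w_j)_{j\in I}$ be a vector of polynomials, possibly involving further variables, such that $w_j=(\lambda_jz_j,b_j)\in L_j$ with $\lambda_j\neq0$. If $\spn(w)$ is isotropic, there is a nonempty $J\subseteq I$ such that $T=\spn(w_J)$ is Lagrangian in $H_J$, and $T\cap L_J$ is the line through $w_J$.
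\end{lem}
\begin{proof}
Suppose that $J=I$ does not work. By induction on $|I|$, it is enough to find a nonempty proper subset $J$ with $\spn(w_J)$ isotropic.

There is a Lagrangian $T'\supseteq\spn(w)$, defined over $\F$, such that $N=T'\cap L_I$ has dimension at least two. If $\spn(w)$ is Lagrangian, this is our assumption. Otherwise it follows from (L3), because $N$ contains $w\neq0$.

We claim that the projection of $N$ to $H_j$ is the line through $w_j$. If not, subtracting a multiple of $w$ gives an element of $N$ whose $j$-th component is $(0,\phi)$ with $\phi\neq0$. This element belongs to
\[ T'\cap\Bigl((0\oplus\F^{d_j})\oplus\bigoplus_{l\neq j}L_l\Bigr), \]
which is defined over $\F(X_{I\setminus j})$. So we may choose such an element over that field. Pairing it with $w$ in $H_j$, where both components lie in $L_j$, gives $\lambda_j\,z_j\cdot\phi=0$. This is impossible, since the entries of $z_j$ remain independent over $\F(X_{I\setminus j})$.

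Thus there are linear functionals $\rho_j$ on $N$ with $v_j=\rho_j(v)w_j$ for all $v\in N$. They satisfy $\rho_j(w)=1$ and have no common nonzero root. Partition $I$ into classes on which $\rho_j$ is constant. There are at least two classes, and the functionals of different classes are not proportional.

Fix a class $J$. For any other class $J'$, the kernel of its functional is $T'\cap L_{I\setminus J'}$. This kernel is defined over $\F(X_{I\setminus J'})$, and it projects onto the line through $w_J$. That line is therefore defined over all of these fields, hence over their intersection $\F(X_J)$. In other words, $w_J$ is proportional to a vector $y$ of polynomials in $X_J$ alone.

Obtain $w'$ from $w$ by replacing the variables $X_J$ with new ones $X_J'$. We have $\langle w,w'\rangle=0$, as $\spn(w)$ is isotropic. For $l\notin J$, both $w_l$ and $w'_l$ lie in $L_l$, so they contribute nothing to this pairing. It follows that $\langle y(X_J),y(X_J')\rangle=0$. Also $Q(y)=0$, since $y\in L_J$. By (\ref{eq:isotropic}), the space $\spn(w_J)=\spn(y)$ is isotropic.
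\end{proof}

Call a vector of multi-affine polynomials in a set $X$ of variables \emph{primitive on $X$} if its entries have no nonconstant common factor, and each variable of $X$ occurs in some entry. This depends only on the linear span of the entries. If $z$ is primitive on $X$, and $\delta$ is a rational function such that $\delta z$ is a vector of multi-affine polynomials, then
\begin{equation}\label{eq:primitive}
\delta\text{ is a polynomial in the variables outside }X.
\end{equation}
Indeed, the denominator of $\delta$ divides all entries of $z$, and degrees in each variable add under multiplication.

\begin{lem}[Gate]\label{lem:gate}
In the conclusion of Lemma~\ref{lem:blossom}, the vector $w_J$ is proportional to the output $\zeta$ of a gate over $\F$ with inputs $(z_j)_{j\in J}$ and at most $d=\sum_{j\in J}d_j$ constants. If each $z_j$ is primitive on $X_j$, then $\zeta$ is primitive on $X_J$.
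\end{lem}
\begin{proof}
Describe $T$ by $E$ and $\omega$ as in (L1), and let $\phi_1,\ldots,\phi_h$ be a basis of the functionals on $\F^d$ that vanish on $E$. Adjoin basis vectors $c_1,\ldots,c_h$ to $\F^d$, with $\omega(c_s,c_{s'})=0$ and $\omega(c_s,a)=\phi_s(a)$ for $a\in\F^d$. Define
\[ P(v)=\bigl(a,\ \omega(v,\cdot)|_{\F^d}\bigr)\qquad\text{for } v=a+\sum_s\xi_sc_s . \]
Then $P$ maps the space of vectors orthogonal to all $c_s$ isomorphically onto $T$. Under this map, $T\cap L_J$ corresponds to the radical of $\omega$ on the span of the independent vectors $c_s$ and $z_j$, for $j\in J$. Since this radical is a line, their number is odd, and the line is spanned by $\kappa_\omega(c_1,\ldots,c_h,(z_j)_{j\in J})$. Let $\zeta$ be its image under $P$.

The first half of the component $\zeta_j$ is $\delta_jz_j$ with $\delta_j\neq0$. If $z_j$ is primitive, then $\delta_j$ is a polynomial not involving $X_j$, by (\ref{eq:primitive}). So every variable of $X_J$ occurs in $\zeta$. A common factor of the entries of $\zeta$ divides every $\delta_j$, hence involves no variable at all.
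\end{proof}

\section{Normal form and completeness}\label{sec:normal}

\begin{defi}
A formula is \emph{normal} if, for each subformula with variables $(x_i)_{i\in S}$,
\begin{itemize}
\item the output has $2|S|$ linearly independent entries, and is primitive on these variables;
\item the top gate, if there is one, has at least two inputs and at most $2|S|$ constants.
\end{itemize}
A \emph{normal form} of $f\in\F[x_1,\ldots,x_n]$ is an expression of $f$ as an $\F$-linear combination of the output entries of a normal formula on all $n$ variables.
\end{defi}

The construction of a normal form for a limit has three steps.
\begin{enumerate}
\item We rescale the pairs (\ref{eq:ab}) of an approximating gate, so that their first halves reduce to multiples of leaves.
\item We apply the blossom lemma to the lowest-order part of the Wick relation. This joins at least two of the formulas constructed so far, and we repeat until only one remains.
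\item We show that the output of this last formula spans every reduction of a linear combination of the coordinates of $\kappa$.
\end{enumerate}
Normalising by an odd instance, so that blossoms are formed in order of weight and never expanded, is an idea from weighted matching; compare the canonical duals of~\cite{CGS}.

Fix a limit $f$ in $n\geq2$ variables. By Proposition~\ref{prop:single} over $\K$, we have $f=\bar g$ with $g=\alpha(\kappa)$. For large $N$, adding elements of $t^N\OO$ to the entries of $\omega$ does not change $\bar g$. Since $t^N\OO$ is infinite, we may assume that (a), (b) and (c) of Lemma~\ref{lem:wick} hold over $\K$.

\begin{defi}
A \emph{frame} for a nonempty set $S\subseteq[n]$ is a pair $(a,b)$ of vectors of length $2|S|$ such that
\begin{enumerate}
\item[(F1)] all entries are $\K$-linear combinations of the coordinates of $\kappa$;
\item[(F2)] $a\cdot b=0$ and $a(x)\cdot b(x')+a(x')\cdot b(x)=\beta_S(x,x')$;
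\item[(F3)] $\val a=0$ and $\bar a=\lambda z$, where $0\neq\lambda\in\F(x)$ and $z$ is the output of a normal formula on $(x_i)_{i\in S}$.
\end{enumerate}
\end{defi}

Each singleton $\{i\}$ has the frame $(t^{-v}a_i,t^vb_i)$, where $v=\val\gamma_i$. In any frame, the entries of $\bar a$ are linearly independent over $\F$.

\begin{lem}[Reduction]\label{lem:reduction}
If a proper subset $S$ of $[n]$ has a frame, then it has one with $\val b=\val\beta_S$.
\end{lem}
\begin{proof}
By (F2) and Lemma~\ref{lem:wick}(b), we have $\mu:=\val b\leq\val\beta_S<\infty$. Suppose that the first inequality is strict. Then the reduction of $(a,t^{-\mu}b)$ satisfies (\ref{eq:isotropic}), so its span is isotropic. This span projects onto the first summand, because the entries of $\bar a$ are independent. It is therefore a Lagrangian, and by (L1) it is the graph of an alternating matrix $M$ over $\F$.

Replacing $b$ with $b-t^\mu Ma$ preserves (F1)--(F3) and increases $\val b$. After finitely many such steps we reach equality.
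\end{proof}

\begin{lem}[Merging]\label{lem:merging}
Let $[n]$ be partitioned into at least two sets that have frames. Then the union of some two or more of them has a frame.
\end{lem}
\begin{proof}
For each part $S$, take a frame $(a_S,b_S)$ as in Lemma~\ref{lem:reduction}, with $\bar a_S=\lambda_Sz_S$. Let $\mu$ be the least of the numbers $\val\beta_S$, and let $I$ be the set of parts attaining it. For $S\in I$, let $w_S$ be the reduction of $(a_S,t^{-\mu}b_S)$.

Since $a_S\cdot b_S=0$, the vector $w_S$ lies in the Lagrangian $L_S$ determined by $z_S$. By Lemma~\ref{lem:wick}, the $\beta_S$ sum to zero over all parts. Multiplying by $t^{-\mu}$ and reducing gives
\[ \sum_{S\in I}\langle w_S(x),w_S(x')\rangle=0 . \]
So $w=(w_S)_{S\in I}$ has isotropic span, and Lemma~\ref{lem:blossom} provides a nonempty $J\subseteq I$ for which $T=\spn(w_J)$ is Lagrangian. Each summand in the last equation is nonzero, by the choice of $I$. Hence $|J|\geq2$.

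Let $U$ be the union of the parts in $J$. By (L2), choose an isometry over $\F$ that takes $T$ to $\F^{2|U|}\oplus0$. Apply it to $(a_S,t^{-\mu}b_S)_{S\in J}$, and call the result $(a,b)$. Then $(a,t^\mu b)$ satisfies (F1) and (F2) for $U$.

By Lemma~\ref{lem:gate}, $w_J$ is proportional to the primitive output $\zeta$ of a gate with inputs $(z_S)_{S\in J}$ and at most $2|U|$ constants. The isometry takes $\zeta$ to a vector $(z,0)$, and $z$ is again the output of such a gate. Its $2|U|$ entries are independent, since $\spn(\zeta)=T$. Thus $z$ is the output of a normal formula, and $\bar a$ is a nonzero multiple of $z$. This is (F3).
\end{proof}

\begin{thm}[Completeness]\label{thm:main}
Let $\F$ be any field and $n\geq2$. For $f\in\F[x_1,\ldots,x_n]$, the following are equivalent:
\begin{enumerate}
\item $f$ is a limit of read-once Pfaffians;
\item $f$ has a normal form;
\item $f$ is computed by a Pfaffian formula;
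\item $f$ is a laminar Pfaffian.
\end{enumerate}
In (4), a matrix of size at most $2n^2+n+1$ and at most $n-2$ odd sets suffice.
\end{thm}
\begin{proof}
Assume (1). Starting from the singletons and applying Lemma~\ref{lem:merging} repeatedly, we obtain a frame $(a,b)$ for $[n]$, with $\bar a=\lambda z$. Since $\bar a$ is multi-affine and $z$ is primitive on all the variables, (\ref{eq:primitive}) gives $\lambda\in\F$.

As the entries of $\bar a$ are independent over $\F$, we have $\val(\xi\cdot a)=\val\xi$ for every $\xi\in\K^{2n}$. In particular, the $2n$ entries of $a$ are independent over $\K$. By (F1) and Lemma~\ref{lem:wick}(c), they span the same space as the coordinates of $\kappa$. Hence $g=\xi\cdot a$ for some $\xi$, and $\val\xi=\val g\geq0$. Reducing, we find $f=\lambda\,\bar\xi\cdot z$, which is (2).

A linear combination of the output entries can be absorbed into the root gate, so (2) implies (3). Proposition~\ref{prop:sound} shows that (3) implies (4), and Lemma~\ref{lem:laminar} that (4) implies (1). A normal formula has at most $n-1$ gates, each with at most $2n$ constants, so the bounds follow from Proposition~\ref{prop:sound}.
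\end{proof}

\begin{rem}
No extension of $\F$ or ramification of $t$ was needed. Whatever the order of the original approximation, the theorem replaces it with one of the form (\ref{eq:degenerate}), in which the matrix is polynomial in $t$ and we divide by at most $t^{n-2}$.
\end{rem}

\section{An application: a single odd cut}\label{sec:cut}

Theorem~\ref{thm:main} tells us where to look for a limit that is not a read-once Pfaffian. For odd $r$, let $X,Y$ be alternating $r\times r$ matrices and $Z$ an $r\times r$ matrix, all with independent variables as entries. Take the matrix
$\left(\begin{smallmatrix}X&Z\\-Z^T&Y\end{smallmatrix}\right)$,
with the rows of $X$ as the only odd set. Its laminar Pfaffian is
\[ \Pi_r=\sum_{a,b}(-1)^{a+b}Z_{ab}\Pf(X_{\hat a})\Pf(Y_{\hat b}), \]
where a hat deletes a row and the corresponding column. The polynomial $\Pi_r$ is a relative of the boundary polynomial for the determinant found by Landsberg, Manivel and Ressayre~\cite{LMR}, which is also built from the maximal Pfaffians of an odd matrix; see also~\cite{She}. Here, however, we must exclude representations of every size.

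We do this through a specialisation. Let $r=2m+1$, and index the rows by $0,\ldots,2m$. Let $B,B'$ be generic alternating $r\times r$ matrices, and let $C_{ab}$, for $2\leq a,b\leq2m$, be further indeterminates. We regard all of these as constants, in the field $\Omega$ that they generate over $\F$. Substitute
\[ X=B+\sum_{i=1}^mx_iE_i,\qquad Y=B'+\sum_{i=1}^my_iE_i,\qquad Z_{00}=x_0,\qquad Z_{ab}=C_{ab}, \]
and set the remaining entries of $Z$ to zero. This gives a polynomial in $2m+1$ variables,
\[ f=x_0\,\Phi(x)\Psi(y)+R(x,y), \]
where $\Phi=\Pf(X_{\hat0})$, $\Psi=\Pf(Y_{\hat0})$, and $R$ does not involve $x_0$.

\begin{prop}\label{prop:count}
If $m\geq45$, then $f$ is not a read-once Pfaffian over any extension of $\Omega$.
\end{prop}
\begin{proof}
Let $\tau$ be the transcendence degree over $\F$ of the coefficients of $f$. For a multi-affine polynomial, a subscript $S$ will denote the coefficient of the product of all its variables \emph{outside} $S$. Note that $f_\emptyset=\Phi_\emptyset=\Psi_\emptyset=1$.

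Suppose that $f$ is a read-once Pfaffian. Lemma~\ref{lem:monic} represents it by an alternating matrix $M$ of size $4m+2$, which we divide into $2\times2$ blocks indexed by pairs of variables. For distinct variables $u,v$, the formula for a $4\times4$ Pfaffian reads
\[ f_{\{u,v\}}=f_{\{u\}}f_{\{v\}}-\det M_{uv}. \]
The coefficient of $x_0$ in $f$ is the product $\Phi(x)\Psi(y)$. Therefore $\det M_{x_iy_j}=0$ for all $1\leq i,j\leq m$. These are $m^2$ relations on disjoint sets of entries of $M$, so
\begin{equation}\label{eq:upper}
\tau\leq\binom{4m+2}{2}-m^2=7m^2+6m+1 .
\end{equation}

For a lower bound, we use the fact that transcendence degree is at least the rank of the Jacobian, in any characteristic. Write $B_{ij}$ for the block of $B$ on rows $2i-1,2i$ and columns $2j-1,2j$. We differentiate with respect to the entries of $B_{ij}$ and $B'_{ij}$ for $5\leq i<j\leq m$, and with respect to the $C_{ab}$. The coefficients of $\Phi$, $\Psi$ and $R$ all occur among those of $f$.

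Fix $5\leq i<j\leq m$. Among the chosen parameters, the four coefficients $\Phi_{\{x_s,x_i,x_j\}}$, for $s=1,\ldots,4$, involve only $B_{ij}$. At a point where $B_{ij}=0$, the four partial derivatives of the $s$-th coefficient are, up to signs and a fixed reordering, the entries of
\[ B_{is}\begin{pmatrix}0&1\\-1&0\end{pmatrix}B_{js}^T . \]
Take each $B_{is}$ to be the identity, and let $B_{js}$ run through the four matrix units. We see that this $4\times4$ Jacobian block has a nonzero polynomial as its determinant. The same holds for $\Psi$ and $B'_{ij}$.

The polynomial $R$ is linear in the $C_{ab}$. Its Jacobian with respect to them has rank $(2m-1)^2$, provided that the polynomials $\Pf(X_{\hat a})$, for $2\leq a\leq2m$, are independent over $\Omega$, and likewise for $Y$. It suffices to check this for one value of $B$. Let $B$ have entries $\pm1$ on the pairs
\[ \{0,1\},\ \{2,3\},\ \ldots,\ \{2m-2,2m-1\},\ \{2m,0\}, \]
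and zero elsewhere. Then $X$ is supported on an odd cycle. The Pfaffian $\Pf(X_{\hat a})$ is $\pm x_1\cdots x_{i-1}$ for $a=2i-1$, and $\pm x_{i+1}\cdots x_m$ for $a=2i$. For $2\leq a\leq2m$, these monomials are distinct.

Since $\Phi$ and $\Psi$ do not involve the $C_{ab}$, the Jacobian of the coefficients considered is block triangular. Thus
\[ \tau\geq8\binom{m-4}{2}+(2m-1)^2=8m^2-40m+81 . \]
This exceeds the bound (\ref{eq:upper}) by $m^2-46m+80$, which is positive for $m\geq45$.
\end{proof}

\begin{thm}[Non-closure]\label{thm:open}
Over every field, and for every odd $r\geq91$, the polynomial $\Pi_r$ is a limit of read-once Pfaffians, but is not a read-once Pfaffian.
\end{thm}
\begin{proof}
It is a limit by Lemma~\ref{lem:laminar}. If it were a read-once Pfaffian, so would be $f$, which is obtained by extending scalars, shifting variables and substituting constants. This contradicts Proposition~\ref{prop:count}.
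\end{proof}

\begin{rem}
The matrices approximating $\Pi_r$ have no constant term, so the class defined with $A_0=0$ is not closed either. Since $\det=\Pf^2$, the polynomial $\Pi_r^2$ gives the same conclusions for determinants of alternating symbolic matrices with coefficients of rank two.
\end{rem}

Next, we state the counterpart of the Lin--Sturmfels theorem. For an alternating matrix $M$ of size $2n$ and a set $S\subseteq[n]$, let $M[S]$ be the principal submatrix on the indices $2i-1,2i$ with $i\in S$.

\begin{cor}
For $n\geq91$, the map $M\mapsto(\Pf M[S])_{S\subseteq[n]}$ on complex alternating matrices of size $2n$ has an image that is not closed in the Euclidean topology.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:monic}, the image consists of the coefficient vectors of the read-once Pfaffians with top coefficient $1$. Take $m=45$ and $\F=\mathbb{Q}$, and embed $\Omega$ in $\mathbb{C}$. By (\ref{eq:degenerate}), $f$ is a Euclidean limit of read-once Pfaffians. Their top coefficients tend to $1$, so we can rescale them to lie in the image. By Proposition~\ref{prop:count}, $f$ itself does not. For $n>91$, multiply $f$ by the product of the additional variables.
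\end{proof}

Finally, the bound of $n-1$ gates in the normal form cannot be improved by more than a logarithmic factor.

\begin{prop}
Over every field, there are limits in $n$ variables, for infinitely many $n$, for which every Pfaffian formula has $\Omega(n/\log n)$ gates.
\end{prop}
\begin{proof}
First, the output of a subformula on a set $S$ of variables has a span of dimension at most $2|S|$. To see this by induction, pull back the form of the top gate to the direct sum of $\F^h$ and the spans of the inputs. If the functionals $\omega(c_s,\cdot)$ are independent, then $\kappa$ lies in their common kernel, whose dimension is at most $2|S|$. Otherwise a nonzero combination of the $c_s$ is in the radical, and $\kappa$ is a multiple of it.

The polynomial computed is linear in the output of each subformula. So its matrix of coefficients, with rows indexed by monomials in $S$ and columns by monomials in the other variables, has rank at most $2n$.

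The irreducible factors of $\Pi_{91}$ have disjoint sets of variables. Each is a limit, since a nonzero multi-affine polynomial is nonzero at some point with coordinates in $\{0,1\}$. By Theorem~\ref{thm:open}, some factor $\pi$ is not a read-once Pfaffian. The product of $k$ copies of $\pi$ in disjoint variables is a limit in $n=O(k)$ variables. Consider a formula that computes it.

Say that a gate \emph{splits} a copy if some, but not all, of its variables lie below the gate. Every copy is split by some gate. Otherwise all its leaves would have the same parent, and substituting constants for the other variables would express $\pi$ by a single gate, contrary to Proposition~\ref{prop:sound}. On the other hand, a gate that splits $s$ copies gives a coefficient matrix of rank at least $2^s$, because $\pi$ is irreducible and rank is multiplicative under tensor products. Hence $s\leq\log_2(2n)$, and there are at least $k/\log_2(2n)$ gates.
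\end{proof}

\section{Conclusions and outlook}

We have described the limits of read-once Pfaffians in two ways: as the polynomials computed by trees of Pfaffian gates, and as laminar Pfaffians. Single gates compute exactly the read-once Pfaffians. Thus closing this class under approximation is the same as closing its gates under composition, and the resulting class is strictly larger. The odd sets that distinguish general from bipartite matching are also what distinguishes this situation from the rank-one theorem of~\cite{CGGR}.

Some quantitative questions remain. The number $91$ comes from a wasteful count of parameters, and we do not know the least number of variables for which closure fails, or whether $\Pi_5$ is a read-once Pfaffian. Nor do we know whether linearly many gates are ever necessary.

There is also an algorithmic problem. Our construction starts from an approximating matrix. It would be useful to recover a normal form from evaluations of the polynomial alone, and to decide from it whether a single gate suffices.

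\end{document}
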